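\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Short Proof of Simultaneous Polynomial Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fix integer polynomials $P_1,\dots,P_\ell$ that vanish at $0$, and let $\eps>0$. We give a short, self-contained proof that if $N$ is large and $A\subseteq\{1,\dots,N\}$, then a single $n\in\N$ satisfies
\[\frac{|A\cap(A+P_i(n))|}{N}>\left(\frac{|A|}{N}\right)^2-\eps\]
for every $i$. Lyall and Magyar proved this for polynomials of equal degree, with a tower-type bound on $N$. Our argument allows arbitrary degrees and gives a bound that is doubly exponential in $1/\eps$. Its tools are Plancherel's identity, the Cauchy--Schwarz inequality and the exponential series.
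\end{abstract}
\maketitle

\setlength{\parskip}{4pt}

\section{Introduction.}

\subsection{Background}
Let $T$ be an invertible measure preserving transformation of a probability space $(X,\mathcal M,\mu)$, and let $A\in\mathcal M$ and $\eps>0$. Khintchine \cite{K} proved that $\mu(A\cap T^{-n}A)>\mu(A)^2-\eps$ for some $n\in\N$. By work of Furstenberg \cite{F}, the same is true with $P(n)$ in place of $n$, where $P$ is any integer polynomial with $P(0)=0$. For subsets of $[1,N]$ and one polynomial, Lyall and Magyar \cite{LM2} proved the corresponding inequality under the hypothesis $N\geq\exp\exp(C(P)\eps^{-1}\log\eps^{-1})$.

With several polynomials the difficulty is to make one value of $n$ serve them all. This is the subject of the main theorem of \cite{LM}.

\begin{thm}[Lyall and Magyar \cite{LM}]\label{old}
Suppose that $P_1,\dots,P_\ell\in\Z[n]$ all have degree $k$ and vanish at $0$, and let $\eps>0$. There is a number $N_1$ such that, whenever $N\geq N_1$ and $A\subseteq[1,N]$, some $n\in\N$ satisfies
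\begin{equation}\label{goal}
\frac{|A\cap(A+P_i(n))|}{N}>\left(\frac{|A|}{N}\right)^2-\eps\qquad\text{for all}\quad 1\leq i\leq\ell.
\end{equation}
One can take for $N_1$ the product of a constant depending on the polynomials and a tower of $2$'s of height $C^*_{k,\ell}+C\eps^{-2}$.
\end{thm}

The proof in \cite{LM} is the only earlier one we know that gives an explicit bound. It splits $1_A$ into three parts by an arithmetic regularity lemma. The uniform part is controlled by Hua's estimate for Tarry's problem, and the structured part by an extension of the lattice method of Schmidt and Green--Tao \cite{GT} for simultaneous diophantine approximation. The authors note that their method does not appear to reach polynomials of different degrees, not even the pair $n,n^2$.

A related problem over prime fields, involving longer configurations, has recently been studied by Conlon, Dong and Hong \cite{CDH}, by Shao and Zhang \cite{SZ}, and by Guo and Guo \cite{GG}. The last of these papers obtains a single exponential bound, using equidistribution modulo a large prime.

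\subsection{Statement of Main Results}
We prove the following strengthening of Theorem \ref{old}.

\begin{thm}\label{main}
Suppose that $P_1,\dots,P_\ell\in\Z[n]$ have degree at most $k$ and vanish at $0$, and that the absolute values of the coefficients of each $P_i$ sum to at most $B$, where $B\geq1$. If $0<\eps\leq1$ and
\begin{equation}\label{bound}
N\geq B\exp\exp\bigl(C_k\,\ell\log(\ell+1)/\eps\bigr),
\end{equation}
then for every $A\subseteq[1,N]$ there is an $n\in\N$ satisfying \eqref{goal}.
\end{thm}

To recover Theorem \ref{old}, which is trivial for $\eps>1$, put $K=C_k\ell\log(\ell+1)$. Then $K/\eps\leq K^2+\eps^{-2}$, and $\exp\exp x$ is at most a tower of $2$'s of height $\lceil x\rceil+4$ for every $x>0$. So the right side of \eqref{bound} is at most $B$ times a tower of height at most $K^2+5+\eps^{-2}$. We do not know whether one exponential would suffice in \eqref{bound}.

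The same argument gives a uniform bound in the ergodic version of the result, whose qualitative form is \cite[Theorem 1.1]{LM}.

\begin{thm}\label{ergodic}
Let $P_1,\dots,P_\ell$ and $\eps$ be as in Theorem \ref{main}. For every invertible measure preserving system $(X,\mathcal M,\mu,T)$ and every $A\in\mathcal M$, there is a positive integer $n\leq\exp\exp(C_k\ell\log(\ell+1)/\eps)$ such that
\[\mu(A\cap T^{-P_i(n)}A)>\mu(A)^2-\eps\qquad\text{for all}\quad 1\leq i\leq\ell.\]
\end{thm}

\subsection{An outline of the paper}
Theorem \ref{main} is proved in Section \ref{mainsec}. We make no decomposition of $1_A$, and we never need to know which of its Fourier coefficients are large. Instead we choose $n$ at random, from a distribution independent of $A$, under which every polynomial phase has an average with almost non-negative real part (Lemma \ref{vdc}). A product of such phases is another one. It follows that the $\ell$ quantities to be bounded below have almost non-negative mixed moments, and this alone forces them to be almost non-negative simultaneously (Lemma \ref{moment}).

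Both lemmas have close antecedents. Lemma \ref{moment} is an approximate version of the geometric lemma of Balister, Bollob\'as, Campos, Griffiths, Hurley, Morris, Sahasrabudhe and Tiba \cite[Section 3]{BBC}, and we use their method with a different auxiliary function. Mixed moments are also used in \cite{SZ} and \cite{GG}. Farhangi and Rodr\'iguez Mart\'in \cite{FR} apply polynomials with non-negative coefficients to positive definite functions in proving that sets of nice recurrence are partition regular.

Lemma \ref{vdc} is a quantitative van der Corput property for the curve $(n,n^2,\dots,n^k)$. The qualitative property goes back to Kamae and Mend\`es France \cite{KM}; see Bergelson and Lesigne \cite{BL} for several dimensions. Averaging over a chain of moduli, as we do, is also the basis of the constructions of Slijep\v cevi\'c \cite{S} and of Nin\v cevi\'c and Slijep\v cevi\'c \cite{NS}. Our contribution is the combination of the two lemmas, together with a brief proof of the second. No result from these papers is assumed.

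Section \ref{ergsec} deduces Theorem \ref{ergodic}. The appendix proves the crude form of Weyl's inequality that we need.

\subsection{Notational convention}
We write $[1,N]=\{1,\dots,N\}$, $\Z_N=\Z/N\Z$ and $e(x)=e^{2\pi ix}$. The distance from $x$ to the nearest integer is $\|x\|$, so that $\|mx\|\leq|m|\,\|x\|$ for $m\in\Z$ and $4\|x\|\leq|e(x)-1|\leq2\pi\|x\|$. The average over $u\in[1,L]$ is denoted by $\E_{u\leq L}$. The symbol $C_k$ stands for a positive constant that depends only on $k$ and may change between occurrences.

\section{The proof of Theorem \ref{main}}\label{mainsec}

\subsection{Two lemmas}

\begin{lem}[Moment lemma]\label{moment}
Let $0<\eps\leq1$, and let $X_1,\dots,X_\ell$ be random variables on a finite probability space with values in $[-1,1]$. Suppose that
\[\E\,X_1^{a_1}\cdots X_\ell^{a_\ell}\geq-(\ell+1)^{-3\ell/\eps}\]
for all integers $a_1,\dots,a_\ell\geq0$. Then there is an outcome for which $X_i>-\eps$ for all $1\leq i\leq\ell$.
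\end{lem}

\begin{lem}[Phase lemma]\label{vdc}
Let $k\in\N$ and $0<\eta\leq1/2$. There is a random integer $\mathbf n$, with $1\leq\mathbf n\leq\exp(\eta^{-C_k})$, such that
\[\re\,\E\,e(Q(\mathbf n))\geq-\eta\]
for every real polynomial $Q$ of degree at most $k$ with $Q(0)=0$.
\end{lem}

\subsection{Proof of Theorem \ref{main}}\label{deduction}
Put $\delta=|A|/N$ and regard $f=1_A$ as a function on $\Z_N$, with Fourier transform $\widehat f(\xi)=N^{-1}\sum_{x\in\Z_N}f(x)e(-x\xi/N)$. For $h\in\Z$ define
\[\phi(h):=\frac1N\sum_{x\in\Z_N}f(x)f(x-h)-\delta^2=\sum_{\xi=1}^{N-1}|\widehat f(\xi)|^2e(h\xi/N).\]
The function $\phi$ is real, and by Plancherel's identity the weights $|\widehat f(\xi)|^2$ in this sum add up to $\delta-\delta^2\leq1$. In particular $|\phi|\leq1$.

Take $\mathbf n$ from Lemma \ref{vdc} with $\eta=(\ell+1)^{-6\ell/\eps}$, and set $X_i=\phi(P_i(\mathbf n))$. For any indices $i_1,\dots,i_r\in[1,\ell]$, repetitions allowed, we have
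\begin{equation}\label{expand}
X_{i_1}\cdots X_{i_r}=\sum_{\xi_1,\dots,\xi_r=1}^{N-1}|\widehat f(\xi_1)|^2\cdots|\widehat f(\xi_r)|^2\,
e\Bigl(\frac{\xi_1P_{i_1}(\mathbf n)+\dots+\xi_rP_{i_r}(\mathbf n)}{N}\Bigr).
\end{equation}
Each phase here is a real polynomial in $\mathbf n$ of degree at most $k$ with no constant term, and the weights are non-negative with sum at most $1$. Taking expectations and real parts gives $\E\,X_{i_1}\cdots X_{i_r}\geq-\eta$.

Lemma \ref{moment}, with $\eps/2$ in place of $\eps$, now yields a positive integer $n\leq M:=\exp(\eta^{-C_k})$ such that $\phi(P_i(n))>-\eps/2$ for every $i$.

Finally, $x-h\in[1,N]$ for all but at most $|h|$ elements $x\in[1,N]$. Hence
\[\frac{|A\cap(A+P_i(n))|}{N}\geq\delta^2+\phi(P_i(n))-\frac{|P_i(n)|}{N}>\delta^2-\frac\eps2-\frac{BM^k}{N}.\]
This proves \eqref{goal} when $N\geq2BM^k/\eps$. Since $M=\exp\exp(6C_k\ell\log(\ell+1)/\eps)$, that condition follows from \eqref{bound} once the constant there is large enough.\qed

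\subsection{Proof of Lemma \ref{moment}}
Let $b=(\ell+1)^{1/\eps}$ and define
\[F(x_1,\dots,x_\ell):=\sum_{i=1}^\ell(b^{x_i}-1)\prod_{j\neq i}b^{x_j}
=b^{x_1+\dots+x_\ell}\Bigl(\ell-\sum_{i=1}^\ell b^{-x_i}\Bigr).\]
The first expression shows that the Taylor coefficients of $F$ at the origin are non-negative. Their sum is $F(1,\dots,1)<\ell b^\ell<b^{2\ell}$. Every mixed moment is at least $-b^{-3\ell}$, so taking expectations term by term gives
\[\E\,F(X_1,\dots,X_\ell)>-b^{-\ell}.\]
On the other hand, if $x\in[-1,1]^\ell$ has a coordinate $x_i\leq-\eps$, then $b^{-x_i}\geq\ell+1$, and the second expression gives $F(x)\leq-b^{-\ell}$. Thus there is an outcome for which no $X_i$ is at most $-\eps$.\qed

\subsection{Proof of Lemma \ref{vdc}}
We use the following form of Weyl's inequality, which is proved in the appendix.

\begin{propn}[Weyl inequality]\label{weyl}
Let $k\geq1$ and $H\geq2$ be integers, let $q=(kH)!$, and let $L\geq q^4$ be a multiple of $q$. If $R$ is a real polynomial of degree $d\in[1,k]$ whose leading coefficient $\beta$ satisfies $\|q^d\beta\|\geq(q^2/L)^d$, then
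\[|\E_{u\leq L}\,e(R(u))|\leq3H^{-1/2^d}.\]
\end{propn}

Set
\[J=\lceil(k+4)/\eta\rceil,\qquad H=J^{2^k},\qquad q=(kH)!,\qquad L_j=q^{3(J-j)+1}\quad(0\leq j\leq J).\]
Choose $j$ uniformly from $\{0,\dots,J-1\}$, then $u$ uniformly from $[1,L_j]$, and let
\[\mathbf n=q^ju.\]
Then $1\leq\mathbf n\leq q^{3J+1}\leq\exp(4J(kH)^2)\leq\exp(\eta^{-C_k})$.

Fix $Q(n)=\alpha_1n+\dots+\alpha_kn^k$. For $0\leq j\leq J$, the degrees that are negligible at scale $j$ form the set
\[D_j:=\bigl\{d\in[1,k]\,:\,\|q^{jd}\alpha_d\|\leq(qL_j)^{-d}\bigr\}.\]
These sets increase with $j$, because $d\in D_j$ implies $\|q^{(j+1)d}\alpha_d\|\leq L_j^{-d}\leq(qL_{j+1})^{-d}$. Therefore $D_j=D_{j+1}$ for all but at most $k$ values of $j\in\{0,\dots,J-1\}$.

Fix $j$ with $D_j=D_{j+1}$, and let $R(u)$ be the polynomial obtained from $Q(q^ju)$ by deleting the terms whose degrees lie in $D_j$. For $u\in[1,L_j]$, the deleted term of degree $d$ is within $q^{-d}$ of an integer. Since $q\geq J^4$ and $J\geq10$, it follows that
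\[|e(Q(q^ju))-e(R(u))|\leq2\pi\sum_{d\geq1}q^{-d}\leq1/J.\]
If $R=0$, then $\E_{u\leq L_j}e(R(u))=1$. Otherwise the degree $d$ of $R$ does not lie in $D_j=D_{j+1}$, so its leading coefficient $\beta=q^{jd}\alpha_d$ satisfies
\[\|q^d\beta\|>(qL_{j+1})^{-d}=(q^2/L_j)^d.\]
Proposition \ref{weyl} then gives $|\E_{u\leq L_j}e(R(u))|\leq3H^{-1/2^k}=3/J$. In either case
\[\re\,\E_{u\leq L_j}\,e(Q(q^ju))\geq-4/J.\]
For the remaining values of $j$, at most $k$ in number, the left side is at least $-1$. Averaging over $j$, we conclude that $\re\,\E\,e(Q(\mathbf n))\geq-(k+4)/J\geq-\eta$.\qed

\section{The proof of Theorem \ref{ergodic}}\label{ergsec}

Let $g=1_A-\mu(A)$. The real sequence
\[\phi(h):=\mu(A\cap T^{-h}A)-\mu(A)^2=\int_Xg\cdot(g\circ T^h)\,d\mu\]
is positive definite. By Herglotz's theorem, $\phi(h)=\int_0^1e(h\theta)\,d\sigma(\theta)$ for a positive measure $\sigma$ of total mass $\phi(0)\leq1$. Define $\mathbf n$ and $X_i=\phi(P_i(\mathbf n))$ as in Section \ref{deduction}. The expansion \eqref{expand} holds with the weighted sum replaced by an integral against $\sigma\times\dots\times\sigma$, so all mixed moments are again at least $-\eta$. Lemma \ref{moment} gives a positive integer $n\leq M$ with $\phi(P_i(n))>-\eps/2$ for every $i$.\qed

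\appendix
\section{Weyl's inequality}

\begin{proof}[Proof of Proposition \ref{weyl}]
We use van der Corput differencing and induct on $d$. If $d=1$, then $\|\beta\|\geq q/L$, and summing the geometric series bounds the average by $1/(2L\|\beta\|)\leq1/q\leq1/H$.

Now let $d\geq2$, so that $q\geq(2H)!\geq2H^2$. Put $\gamma=q(q^2/L)^{d-1}\leq1/4$ and $\theta=\|q^d\beta\|$. The hypothesis says that $\theta\geq\gamma q/L$, so the integer $s=\lceil\gamma/\theta\rceil$ is at most $L/q$. We also have $s\theta\leq1/2$, since either $s=1$ or $s\theta<2\gamma$. Thus
\[\|sq^d\beta\|=s\theta\geq\gamma.\]

For distinct $h,h'\in[1,H]$, the polynomial $R(u+sh)-R(u+sh')$ has degree $d-1$ and leading coefficient $\beta'=st\beta$, where $t=d(h-h')$ divides $q$. As $sq^d\beta=(q/t)\,q^{d-1}\beta'$, we obtain
\[\|q^{d-1}\beta'\|\geq\gamma/q=(q^2/L)^{d-1}.\]
So the inductive hypothesis applies to each of these polynomials. Expanding the square and separating the terms with $h=h'$, we find that
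\[\E_{u\leq L}\bigl|\E_{h\leq H}\,e(R(u+sh))\bigr|^2\leq\frac1H+3H^{-1/2^{d-1}}\leq4H^{-1/2^{d-1}}.\]
Replacing $u$ by $u+sh$ changes $\E_{u\leq L}e(R(u))$ by at most $2sH/L\leq2H/q\leq1/H$. Averaging over $h$ and applying the Cauchy--Schwarz inequality therefore gives
\[|\E_{u\leq L}\,e(R(u))|\leq\frac1H+2H^{-1/2^d}\leq3H^{-1/2^d}.\qedhere\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BBC} P. Balister, B. Bollob\'as, M. Campos, S. Griffiths, E. Hurley, R. Morris, J. Sahasrabudhe and M. Tiba, \emph{Upper bounds for multicolour Ramsey numbers}, arXiv:2410.17197.

\bibitem{BL} V. Bergelson and E. Lesigne, \emph{Van der Corput sets in $\Z^d$}, Colloq. Math. 110 (2008), 1--49.

\bibitem{CDH} D. Conlon, D. Dong and G.-D. Hong, \emph{Simultaneous popular polynomial differences over finite fields}, arXiv:2607.10051.

\bibitem{FR} S. Farhangi and S. Rodr\'iguez Mart\'in, \emph{Solutions to 6 problems in recurrence and van der Corput sets}, arXiv:2609.07506.

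\bibitem{F} H. Furstenberg, \emph{Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions}, J. Analyse Math. 31 (1977), 204--256.

\bibitem{GT} B. Green and T. Tao, \emph{New bounds for Szemer\'edi's theorem. II. A new bound for $r_4(N)$}, in Analytic Number Theory, Cambridge Univ. Press, 2009, 180--204.

\bibitem{GG} A. Guo and H. Guo, \emph{Quantitative bounds for simultaneous popular polynomial differences over prime fields}, arXiv:2612.28280.

\bibitem{KM} T. Kamae and M. Mend\`es France, \emph{Van der Corput's difference theorem}, Israel J. Math. 31 (1978), 335--342.

\bibitem{K} A. Khintchine, \emph{Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes''}, Compositio Math. 1 (1935), 177--179.

\bibitem{LM} N. Lyall and \'A. Magyar, \emph{Simultaneous polynomial recurrence}, Bull. Lond. Math. Soc. 43 (2011), 765--785.

\bibitem{LM2} N. Lyall and \'A. Magyar, \emph{Optimal polynomial recurrence}, Canad. J. Math. 65 (2013), 171--194.

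\bibitem{NS} M. Nin\v cevi\'c and S. Slijep\v cevi\'c, \emph{Positive exponential sums and odd polynomials}, arXiv:1301.3655.

\bibitem{SZ} X. Shao and W. Zhang, \emph{Simultaneous popular differences for polynomial and linear progressions in finite fields}, arXiv:2610.28226.

\bibitem{S} S. Slijep\v cevi\'c, \emph{On van der Corput property of squares}, arXiv:1003.3780.

\end{thebibliography}

\end{document}
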